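\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\bF{{\mathbf F}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\fg{{\mathfrak g}}
\def\fC{{\mathfrak C}}
\def\fM{{\mathfrak M}}
\def\oM{\overline{\mathcal M}}

\title{Asymptotics of Gromov--Witten invariants of flag varieties in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the Gromov--Witten potentials of a flag variety $G/P$ have exactly the same domain of convergence in all genera, and we find their singularities at its real boundary points. Hence the exponential growth rate of the invariants does not depend on the genus. Local averages of the invariants have complete asymptotic expansions, with the same exponents and Painlev\'e~I constants as for $\CC P^2$.
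\end{abstract}

\section{Introduction}

The primary GW-invariants of a projective manifold $X$ are the numbers
$$\langle\alpha_1,\dots,\alpha_k\rangle_{g,\beta}=\int_{[\oM_{g,k}(X,\beta)]^{vir}}\ev_1^*\alpha_1\cdots\ev_k^*\alpha_k .$$
Tian and Wei \cite{TW} asked how they behave when $\beta$ and the numbers of insertions of each kind go to infinity along a ray. They made two predictions. The first is that the invariants, divided by the natural factorials, have an asymptotic expansion of the form of an exponential times a series of powers. The second is that the exponential rate is the same in every genus and is governed by the convergence of the generating functions. The model for both is the conjecture of Di Francesco and Itzykson \cite{DI} on plane curves; see also \cite{Zi}.

Here we treat all flag varieties. Throughout, $X=G/P$ has dimension $n\ge2$, where $G$ is a simply connected complex simple group and $P$ is a parabolic subgroup. Let $\gamma_0,\dots,\gamma_L$ be the Schubert classes, with $\gamma_a\in H^{2d_a}(X)$. We order them so that $\gamma_0=1$, the divisors are $\gamma_1,\dots,\gamma_r$, and $\gamma_L$ is the point. Put $H=\gamma_1+\dots+\gamma_r$. We also write $H$ for its coordinate vector $(1,\dots,1,0,\dots,0)\in\RR^L$.

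A vector $\nu\in\ZZ_{\ge0}^L$ determines a curve class $\beta$ by $\gamma_i\cdot\beta=\nu_i$ for $i\le r$. Let $\deg\nu=H\cdot\beta$ and $\nu!=\prod_{a>r}\nu_a!$. For $\beta\ne0$ set
$$n_{g,\nu}=\frac1{\nu!}\,\big\langle\gamma_{r+1}^{\otimes\nu_{r+1}},\dots,\gamma_L^{\otimes\nu_L}\big\rangle_{g,\beta}.$$
With $c_1=c_1(X)$, this number is zero unless
\begin{equation}\label{dim}
c_1\cdot\beta+(n-3)(1-g)=\sum_{a>r}(d_a-1)\nu_a .
\end{equation}
The genus $g$ potential is
$$F_g(x)=\sum_{\deg\nu>0}n_{g,\nu}\,e^{\nu\cdot x}.$$
Let $\cD_g$ be the interior of the set of $x\in\RR^L$ at which it converges absolutely. We prove the second prediction in the following form.

\begin{thm}\label{main1}
For every flag variety and every $g\ge0$ we have $\cD_g=\cD_0$. The boundary of this convex set is a real analytic hypersurface, which meets each line parallel to $H$ exactly once.
\end{thm}

\begin{cor}\label{cor1}
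Let $h(\nu)=\sup_{x\in\cD_0}\nu\cdot x$. For every $g\ge0$ and every nonzero $\nu\in\RR^L_{\ge0}$,
$$\limsup_{\ell\to\infty,\ \nu'/\ell\to\nu}|n_{g,\nu'}|^{1/\ell}=e^{-h(\nu)} .$$
\end{cor}

For $\CC P^2$ the equality of the growth rates is due to Tian and Wei for $g=1$, and to Guo, Tian and Xu \cite{GTX} for $g\ge2$. For general $G/P$, Li, Liu, Yu and Zhang \cite{LLYZ} proved that quantum cohomology converges near the large radius limit and is generically semisimple. By Coates and Iritani \cite{CI}, all $F_g$ then converge in a sufficiently small neighborhood of that limit. This bounds their growth rates but does not determine them.

To describe the finer asymptotics, fix any $y\in\RR^L$ and put
$$n_{g,d}=\sum_{\deg\nu=d}n_{g,\nu}\,e^{\nu\cdot y},\qquad f_g(z)=F_g(y+zH)=\sum_{d\ge1}n_{g,d}\,e^{dz}.$$
Define $x_0\in\RR$ by $y+x_0H\in\partial\cD_0$. For $\CC P^2$ and $y=0$ these are the numbers studied in \cite{TW}. Let $\langle\tau_{k_1}\cdots\tau_{k_m}\rangle_g$ denote the intersection numbers of cotangent classes on $\oM_{g,m}$.

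By a \emph{kernel of bandwidth $\theta_0$} we mean a real sequence $(\chi_j)_{j\in\ZZ}$ with sum $1$ such that $\sum\chi_je^{-ij\theta}$ is smooth and supported in $|\theta|<\theta_0$ modulo $2\pi$. Such a sequence decays rapidly, and it can be chosen nonnegative.

\begin{thm}\label{main2}
There are $B>0$ and $\theta_0\in(0,\pi)$, depending only on $X$ and $y$, such that the following hold for every $g\ge0$.
\begin{enumerate}
\item[(1)] For $|z-x_0|<\theta_0$ and $\mathrm{Re}\,z<x_0$ there is a convergent expansion
$$f_g'''(z)=\sum_{k\ge0}b^g_k\,(x_0-z)^{(k-5g-1)/2},\qquad b^g_0=\frac{\langle\tau_0^3\tau_2^{3g}\rangle_g}{8\,(3g)!}\,B^{g-1}>0 .$$
\item[(2)] The sequence $e^{dx_0}n_{g,d}$ grows at most polynomially. For each kernel of bandwidth $\theta_0$ there are $a_k^g\in\RR$ such that, for all $N\ge1$,
$$\sum_{j>-d}\chi_j\,e^{jx_0}\,n_{g,d+j}=e^{-dx_0}\,d^{(5g-7)/2}\left(\sum_{k=0}^{N-1}a^g_k\,d^{-k/2}+O(d^{-N/2})\right),$$
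and $a_0^g=b_0^g/\Gamma(\frac{5g+1}2)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor2}
The number $a_0^g\,(a_0^0)^{g-1}$ depends only on $g$. In particular, $a_0^1=1/48$ for every flag variety and every $y$.
\end{cor}

Up to normalization, the numbers $\langle\tau_0^3\tau_2^{3g}\rangle_g$ are the coefficients of the formal solution of the first Painlev\'e equation \cite{IZ}. So the exponents of \cite{DI} and the constants of \cite{TW,GTX} are universal among flag varieties.

Theorem \ref{main2} is weaker than the first prediction of \cite{TW}. It concerns the weighted sums $n_{g,d}$, averaged against a fixed kernel. We do not prove an expansion for the individual $n_{g,\nu}$, because we do not exclude singularities at non-real points of the boundary. For $\CC P^2$ no average is needed \cite{TW,GTX}.

The main difficulty lies in the inclusion $\cD_0\subset\cD_g$. The Givental--Teleman formula \cite{Gi,Te} expresses $F_g$ through $F_0$, with powers of a discriminant in the denominator. For $\CC P^2$ this discriminant has no zeros in the relevant region. In general it does; for example, the small quantum cohomology of the symplectic Grassmannian $SG(2,6)$ is not semisimple. Cancellation of the resulting poles is known under hypotheses on the local type of the discriminant \cite{Mi,Ja}, which we cannot check far from the large radius limit. Positivity cannot be used directly either, since the invariants of positive genus can be negative.

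We show instead that each virtual count is nonnegative up to an error. The error is bounded by actual counts of curves whose moduli are confined to a family of smaller dimension (Section \ref{s3}). An induction on this dimension and Pringsheim's theorem reduce the problem to poles at positive real points, and these are excluded by a Perron--Frobenius argument.

\section{The potential of genus zero}\label{s2}

We shall use \cite[Theorem 1.2]{LLYZ}: the set $\cD:=\cD_0$ is nonempty, and the quantum product is semisimple at a general point of its domain of convergence. The numbers $n_{0,\nu}$ count rational curves meeting general translates of Schubert varieties \cite{FP}, so they are nonnegative. Pringsheim's theorem says that a power series with nonnegative coefficients is singular at the positive point of its circle of convergence.

The set $\cD$ is convex and stable under decreasing any coordinate. By \eqref{dim} it is invariant under translation along a vector $\mathbf e$ whose first $r$ entries are the coordinates of $c_1$ and whose other entries are $1-d_a$. The former are positive and the latter are negative. Hence every line parallel to $H$ meets $\cD$. For the same reason, if $x\in\overline\cD$, or if $F_0$ converges at $x$, then $x-sH\in\cD$ for all $s>0$.

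Write $t=\sum_{a=0}^Lt_a\gamma_a$, where $t_i=x_i$ for $1\le i\le r$ and $t_a=e^{x_a}$ for $a>r$. We call $t$ \emph{positive} if $t_0\in\RR$ and $x\in\cD$. Put $F=F_0$ and $\bF=\frac16\int_Xt^3+F$, and let subscripts on these two functions denote derivatives in $t$. Let $(\ ,\ )$ be the Poincar\'e pairing, and let $\gamma_{a^*}$ be the Schubert class dual to $\gamma_a$.

Define a self-adjoint operator $\Phi(t)$ by $(\Phi v,v')=\bF_{vv'}$. Then $\Phi1=t$, and $C_v=\partial_v\Phi$ is the quantum multiplication $v\star$. The WDVV equation says that these operators commute. Put
$$E=c_1+\sum_a(1-d_a)t_a\gamma_a,\qquad \mu\gamma_a=(d_a-\tfrac n2)\gamma_a,\qquad U=C_E .$$
From \eqref{dim} we obtain $(U\gamma_a,\gamma_c)=\int_XE\gamma_a\gamma_c+(d_a+d_c+1-n)F_{ac}$. This gives the standard identities \cite{Du}
\begin{equation}\label{U}
U=\Phi+[\Phi,\mu]+c_1\cup,\qquad \partial_vU=C_v+[C_v,\mu].
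\end{equation}

\begin{lem}\label{nonzero}
For $a,c\ne0$, the series $F_{ac}$ has infinitely many nonzero terms.
\end{lem}

\begin{proof}
There are classes $\beta$ of arbitrarily large degree such that three general points lie on an irreducible rational curve of class $\beta$. So some family of such curves meets general translates of the two Schubert varieties and covers $X$. Its general member lies in neither translate. Meeting a linear section of codimension two is an ample condition on the Chow variety. Imposing the right number of general conditions of this kind leaves a finite nonempty set of curves. Thus some $\langle\gamma_a,\gamma_c,H^2,\dots,H^2\rangle_{0,\beta}$ is positive.
\end{proof}

At a positive point the matrix of $C_H$ in the Schubert basis is nonnegative. By Lemma \ref{nonzero}, $\gamma_c$ occurs in $H\star\gamma_a$ whenever $a\ne0$ and $c\ne L$. Also $H\star1=H$, and $\gamma_L$ occurs in $H\star\gamma_a$ if $d_a=n-1$. So the matrix is primitive, and the Perron--Frobenius theorem applies. (For small quantum cohomology it is used in this way in \cite{CL}.)

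Let $\Psi$ be the positive eigenvector with $(\Psi,\Psi)=1$. Its eigenvalue is simple, so $v\star\Psi=\lambda(v)\Psi$ for a character $\lambda$ of the quantum ring. We write
$$\psi=(\Psi,1),\qquad\Psi_v=(\Psi,v)=\psi\lambda(v),\qquad\lambda_a=\lambda(\gamma_a),\qquad u=\lambda(E),$$
and $\Psi_a=\Psi_{\gamma_a}$. The vector field $Y=\psi\Psi$ has positive coordinates, and $C_Y$ is the orthogonal projection $\Pi$ onto $\CC\Psi$. Let $u_1,\dots,u_L$ be the eigenvalues of $U$ on $\Psi^\perp$.

\begin{lem}\label{gap}
We have $Yu=1$, and $u_1,\dots,u_L$ are constant along $Y$. At positive points with $t_0=0$, the function $u-\max|u_j|$ is positive and increases in the direction $H$.
\end{lem}

\begin{proof}
Let $\Pi'$ be an analytic family of projections commuting with $U$ and $C_v$. Its derivative is block off-diagonal, so \eqref{U} gives
$$\partial_v\tr(U^k\Pi')=k\tr(U^{k-1}C_v\Pi').$$
Taking $\Pi'=\Pi$ gives $du=\lambda$. Taking $\Pi'=1-\Pi$ and $v=Y$ completes the first assertion.

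On a line parallel to $H$, the generalized eigenspaces of $U|_{\Psi^\perp}$ vary analytically outside a discrete set. The same formula shows that there $\partial_Hu_j$ is an average of eigenvalues of $C_H|_{\Psi^\perp}$. Hence $|\partial_Hu_j|<\lambda(H)=\partial_Hu$. At the negative end of the line, $U$ tends to the nilpotent operator $E\cup$. Integration gives the second assertion.
\end{proof}

The next lemma extends the bound on the second derivative known for the plane \cite{DI,Zi}. We write $f\lesssim f'$ if $f\le Ce^{C|x|}f'$ at all positive points with $t_0=0$, for some constant $C$.

\begin{lem}\label{bound}
\begin{enumerate}
\item[(1)] $F_{HH}\lesssim1$.
\item[(2)] $|\Psi|\lesssim1$ and $\Psi_H\gtrsim1$. If $d_a=n-1$, then $\Psi_a\gtrsim1$.
\item[(3)] $\|C_v\|\lesssim|v|$ for $v\in\Psi^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $|\lambda|=\max\lambda_a$. The inequality $u>0$ reads $\lambda(c_1)>\sum_{a>r}(d_a-1)t_a\lambda_a$. Moreover $\lambda(H)^2=\lambda(H\star H)\ge F_{HHL}\gtrsim1$. Thus $|\lambda|\lesssim\lambda(H)$.

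Consider a monomial of $F_c$ of degree $d$, with exponents $k_a$ in the variables $t_a$, $a>r$. Contracting its Hessian twice with $E$ multiplies it by
$$(2-n+d_c)^2-\sum_{a>r}(d_a-1)^2k_a .$$
By \eqref{dim} this is at most $C-d$, and so at most $-d/2$ for all but finitely many monomials. Therefore $(E\star E,\gamma_c)+\frac12F_{Hc}\lesssim1$. Multiplying by $\lambda_{c^*}$ and summing, we get
\begin{equation}\label{key}
u^2+\frac12\sum_c\lambda_{c^*}F_{Hc}\lesssim|\lambda| .
\end{equation}
Since $(UH,\gamma_c)\le\int EH\gamma_c+2F_{Hc}$, it follows that
$$u\lambda(H)=\sum_c\lambda_{c^*}(UH,\gamma_c)\lesssim|\lambda| .$$
Hence $u\lesssim1$.

If $d_a=n-1$, then $(U\gamma_a,\gamma_c)=\int c_1\gamma_a\gamma_c+d_cF_{ac}\ge0$ for all $c$. So Lemma \ref{nonzero} gives
$$u\lambda_a\ge\sum_{i=1}^rF_{ai^*}\lambda_i\gtrsim\lambda(H),$$
and $\lambda_a\gtrsim|\lambda|$. The terms $1\le c\le r$ of \eqref{key} now give (1). We also see that $\psi^{-2}=\sum\lambda_a\lambda_{a^*}$ is comparable to $|\lambda|^2$, which gives (2).

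By (1) and \eqref{dim}, $\sum|\nu|^2n_{0,\nu}e^{\nu\cdot x}\lesssim1$. Put $\xi_\nu(v)=\partial_v(\nu\cdot x)$. For vectors of size $\lesssim1$ it follows that
$$\Big|\bF_{vv'v''}-\sum_\nu\xi_\nu(v)\xi_\nu(v')\xi_\nu(v'')\,n_{0,\nu}e^{\nu\cdot x}\Big|\lesssim1 .$$
The coefficient of $\gamma_i$ in $\Psi$ is $\Psi_{i^*}$, so $\xi_\nu(\Psi)\gtrsim|\nu|$. For a real unit vector $v\in\Psi^\perp$ we have $\bF_{\Psi vv}=0$, and therefore
$$\sum_\nu|\nu|\,\xi_\nu(v)^2\,n_{0,\nu}e^{\nu\cdot x}\lesssim1 .$$
The Cauchy--Schwarz inequality now bounds $C_v$ on $\Psi^\perp$. Since $C_v\Psi=0$, this proves (3).
\end{proof}

By Lemmas \ref{nonzero} and \ref{bound}(1), no line parallel to $H$ is contained in $\cD$. So there is a unique function $\rho$ on $\RR^L$ with $x+\rho(x)H\in\partial\cD$. It is nonincreasing in each coordinate, $\rho(x+sH)=\rho(x)-s$, and $\cD=\{\rho>0\}$.

Fix $x^*\in\partial\cD$, and let $t^*$ be the corresponding point with $t_0=0$. In \cite{TW} the boundary is crossed by a change of time which makes the WDVV equation a regular ODE. We follow that idea, using the flow of $Y$.

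\begin{lem}\label{fold}
The function $\rho$ extends holomorphically near $t^*$. Let $M$ be the double cover $w^2=\rho$ of a small neighborhood of $t^*$, in which the positive points are the real points with $w>0$.
\begin{enumerate}
\item[(1)] $\Phi$ extends to a holomorphic embedding of $M$. The eigenvalue $u$ stays simple, so $u$ and $\Psi$ extend as well.
\item[(2)] $\psi=bw$, where $b$ is holomorphic and $b(t^*)>0$. Also $\Psi_H(t^*)>0$.
\item[(3)] $Y$ extends to a nonvanishing holomorphic vector field on $M$. Its trajectory through $t^*$ consists of positive points for small negative times.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $t=\Phi1$ and $U$ as functions on the space of all self-adjoint operators $\Phi$, using \eqref{U}. Let $\cG$ be the submanifold formed by the $\Phi(t)$ with $\mathrm{Re}\,x\in\cD$. Its tangent spaces consist of the operators $C_v$. By Lemma \ref{bound}(1), the series for $\Phi$ converges at $t^*$, to an operator $\Phi^*$. By Lemma \ref{gap}, the largest eigenvalue of $U$ is still simple there. So $u$, $\Psi$, $\psi$ and $\Pi$ are holomorphic functions of $\Phi$ near $\Phi^*$. The holomorphic vector fields
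$$Y:\ \dot\Phi=\Pi,\qquad Z:\ \dot\Phi=U^2$$
are tangent to $\cG$, and the first one extends our earlier $Y$.

\emph{Step 1: extending $\cG$.} Let $\Phi_\sigma$ be obtained from $\Phi^*$ by flowing along $-Y$ for a small time $\sigma\ge0$, and let $t_\sigma=\Phi_\sigma1$. This trajectory is the limit, as $s\downarrow0$, of the trajectories starting at $\Phi(t^*-sH)$. Along the latter all coordinates of $t$ decrease, so they stay in $\cG$. By dominated convergence, $\Phi_\sigma$ is the sum of the series for $\Phi$ at $t_\sigma$. Since $\Phi_\sigma$ is not constant, neither is $t_\sigma$. Now $\dot t_\sigma=-\psi\Psi$, and $\psi$ is nonnegative and analytic in $\sigma$. So $\psi>0$ for small $\sigma>0$. By Lemma \ref{bound}(2),
\begin{equation}\label{lower}
\rho(t_\sigma)\ge c\int_0^\sigma\psi
\end{equation}
for some $c>0$. In particular $\Phi_\sigma\in\cG$ for $\sigma>0$.

Flowing a neighborhood of one such point in $\cG$ forward along $Y$, we obtain a submanifold $M$ through $\Phi^*$. It is stable under conjugation and agrees with $\cG$ near $\Phi_\sigma$ for all small $\sigma>0$. We shrink it to a small ball. By analytic continuation, $Y$ and $Z$ are tangent to $M$.

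By Lemma \ref{bound}(3), the tangent space at $\Phi^*$ is the sum of $\CC\Pi$ and a subspace which $dt$ maps isomorphically onto $\Psi^\perp$. As $dt(\Pi)=\psi\Psi$, the Jacobian of $t|_M$ is $\psi$ times a nonvanishing function.

\emph{Step 2: the locus $\psi=0$.} Let $M_+$ be the component of the set of real points with $\psi>0$ which contains the $\Phi_\sigma$. We claim that $M$ agrees with $\cG$ near each point of $M_+$. This condition is open. At a limit point in $M_+$, the map $t$ is locally invertible, so $\Phi$ continues analytically to the image of that point. By Pringsheim's theorem, applied to $F_{HH}$ on a line parallel to $H$, the image is not in $\partial\cD$. So the condition is also closed, and the claim follows. In particular $\psi(\Phi^*)=0$.

Along $Z$ we have $\dot U=U^2+[U^2,\mu]$. Differentiating $U\Psi=u\Psi$ gives $\dot\Psi\equiv-(U+u)\mu\Psi$ modulo $\Psi$. At $\Phi^*$ we have $(\Psi,1)=(\Psi,E)=0$, so
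$$Z\psi=(\Psi,\mu E)=-\sum_{a>r}(d_a-1)^2t_a\Psi_a\le-\sum_{a>r}(d_a-1)t_a\Psi_a=-(\Psi,c_1)<0 .$$
Thus $\Sigma=\{\psi=0\}$ is a smooth hypersurface in $M$, and we may take $M_+$ to be a half ball. The real points of $\Sigma$ map to $\partial\cD$, since $\psi>0$ at positive points.

\emph{Step 3: $Y$ is transverse to $\Sigma$.} The trajectory $\Phi_\sigma$ leaves $\Sigma$, so transversality holds on a dense set of real points of $\Sigma$. At such a point, let $\nu$ be a unit outer normal of a supporting hyperplane of $\cD$. The function $\nu\cdot x$ attains its maximum on $\overline{M_+}$ there. So its differential vanishes on $T\Sigma$. It also vanishes on $Y$, because $dt(Y)=0$.

Passing to limits, we find at every real point of $\Sigma$ a unit supporting normal $\nu$ with $d(\nu\cdot x)=0$ at that point. Since $\nu\ge0$ and $\nu\cdot\mathbf e=0$, the number $\nu\cdot H$ is bounded away from zero. Hence $\rho$ is at most a constant times the distance to the supporting hyperplane, and so $\rho\le C\psi^2$ on $M_+$. If $\psi(\Phi_\sigma)$ vanishes to order $k$ at $\sigma=0$, then \eqref{lower} gives $k+1\ge2k$. Thus $k=1$.

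\emph{Step 4.} It follows that $t$ embeds $\Sigma$ as a hypersurface with tangent spaces $\Psi^\perp$. This hypersurface is transverse to $H$, as $\Psi_H>0$, and its real points lie over $\partial\cD$. So $\rho$ is analytic and defines it. On $M$, the function $\rho$ and its differential vanish along $\Sigma$, while $Y^2\rho=(Y\psi)\,d\rho(\Psi)\ne0$ there. Thus $\rho$ is $\psi^2$ times a unit, which identifies $M$ with the double cover.
\end{proof}

\section{Virtual counts and actual counts}\label{s3}

Fix $g\ge1$. Choose a smooth connected projective variety $S$ with a finite flat surjection to $\oM_{g,1}$ \cite{KV}, and let $\cC\to S$ be the induced family of curves. Let $\fg$ be the Lie algebra of $G$. Let $V\to S$ be the vector bundle with fibers $H^1(\cC_s,\mathcal O)\otimes\fg$. In this section $N=g\dim G$ denotes its rank. For $m\ge0$ put $\cY_m=\cC^m\times X^{m+1}$, where $\cC^m$ is the fiber power over $S$. We fix three very ample classes:
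\begin{itemize}
\item $A$ on $S$, pulled back from $\oM_{g,1}$;
\item $\Lambda$ on $\cY_m$, the sum of $A$, of $H$ on each factor $X$, and of a very ample class pulled back from $\oM_{g,2}$ on each factor $\cC$;
\item $\zeta$ on $\overline V=\PP(V\oplus\mathcal O)$, of degree one on the fibers.
\end{itemize}
For $\nu\in\ZZ^L_{\ge0}$ and $k=\sum_{a>r}\nu_a$, let
$$\cM_m(\nu)=S\times_{\oM_{g,1}}\oM_{g,1+m+k}(X,\beta).$$
The first $1+m$ marked points define a map to $\cY_m$. Let $\sigma_\nu$ be the product of the Schubert insertions at the last $k$ points, divided by $\nu!$. Let $\cM_m^\circ(\nu)$ be the open set of maps $f$ with smooth domain and $H^1(f^*TX)=0$. It is smooth of the expected dimension. Its points have no automorphisms, since the domain is identified with a fiber of $\cC$.

Let $\fM$ be the stack of prestable marked curves, pulled back to $S$. The intrinsic normal cone of $\cM_m(\nu)$ over $\fM$ lies in the bundle stack $h^1/h^0(R\pi_*f^*TX)$ \cite{Be,BF}. The surjection $\fg\otimes\mathcal O_X\to TX$, with the splitting of $R\pi_*\mathcal O$ given by the first marked point, defines a smooth surjection from the pullback of $V$ onto this stack. Let $\fC$ be the preimage of the cone. Its intersection with the zero section is the virtual class. Let $\overline\fC$ be its closure in the pullback of $\overline V$. Define
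\begin{align*}
I_{m,b,c}(\nu)&=\int_{[\cM_m(\nu)]^{vir}}\Lambda^bA^c\sigma_\nu,\\
P_{m,b,c}(\nu)&=\int_{[\overline{\cM^\circ_m(\nu)}]}\Lambda^bA^c\sigma_\nu,\\
Q^j_{m,b,c}(\nu)&=\int_{[\overline\fC]}\zeta^j\Lambda^bA^c\sigma_\nu\qquad(0\le j\le N).
\end{align*}
An integral is zero when the dimensions do not match. By Kleiman's theorem \cite{Kl}, general hyperplanes and general translates of Schubert varieties meet any given cycle properly. So $P$ and $Q$ are nonnegative. All constants in this section are independent of $\nu$.

\begin{lem}\label{cone}
We have $P_{m,b,c}\le Q^N_{m,b,c}$ and
$$\big|I_{m,b,c}-Q^N_{m,b,c}\big|\le C\sum_{i=1}^NQ^{N-i}_{m,b,c+i}.$$
\end{lem}

\begin{proof}
Over $\cM^\circ_m(\nu)$ the cone is all of $V$. These components contribute $P_{m,b,c}$ to $Q^N_{m,b,c}$, and the others contribute a nonnegative amount.

The zero section of $\overline V$ has class $\zeta^N+\sum_{i\ge1}\alpha_i\zeta^{N-i}$, with $\alpha_i\in H^{2i}(S)$. In the dimension where $I_{m,b,c}$ can be nonzero, the class $\zeta^{N-i}\Lambda^bA^c\sigma_\nu\cap[\overline\fC]$ pushes forward to an effective rational $i$-cycle on $S$. Represent $\alpha_i$ by a smooth form and $A$ by a K\"ahler form. Then the integral of $\alpha_i$ over any such cycle is bounded in absolute value by a constant times that of $A^i$.
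\end{proof}

The following estimate is the main step. What matters is that the exponent $c$ is the same on both sides.

\begin{lem}\label{hecke}
Given $m,b,c,j$, there are a constant $C$ and a finite set of triples $(m',b',\eta)$, with $\eta\in\ZZ^r\times\{0\}$, such that for all $\nu$
$$Q^j_{m,b,c}(\nu)\le C\sum_{(m',b',\eta)}P_{m',b',c}(\nu+\eta).$$
Here a term is zero if $\nu+\eta$ has a negative entry.
\end{lem}

The proof uses two known ideas. Behrend \cite{Be} describes the virtual class of $G/P$ by deforming the trivial $G$-bundle on the domain. Koll\'ar, Miyaoka and Mori \cite{KMM} remove obstructions by attaching rational curves. A Hecke modification of the trivial bundle does both at once.

\begin{proof}
Write $Q=Q^j_{m,b,c}(\nu)$ and assume $Q\ne0$. Choose general hyperplanes and general translates of Schubert varieties representing the integrand. They cut out a finite set $\Xi\subset\fC$ of total multiplicity $\nu!\,Q$. At these points the Schubert varieties are met in their smooth loci.

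\emph{Step 1: realizing the cone.} The class $H$ embeds $X$ in $\PP(W)$, where $W$ is an irreducible representation of $G$. Choose a general basis of $\fg$ made of conjugates of a highest root vector, and repeat it $2g$ times to get a list $e_1,\dots,e_{2N}$. There is $l\ge1$, depending only on $X$, such that $e_i^l\ne0$ and $e_i^{l+1}=0$ on $W$. Let $z_1,\dots,z_{2N}$ be ratios of general linear forms on $\cC$.

For each stable map $f$ underlying a point of $\Xi$, lying over $s\in S$, choose a zero $p_i$ of $z_i$ on $\cC_s$. We can arrange the following.
\begin{enumerate}
\item[(a)] The $p_i$ are distinct smooth points, and $z_i$ is a local coordinate at $p_i$. No marked point of the domain of $f$, and no component contracted by stabilization, lies over $p_i$.
\item[(b)] $e_i^l$ does not annihilate the line $f(p_i)$.
\item[(c)] The polar parts $e_i/z_i$ at $p_i$ with $i\le N$ form a basis of $V_s$, and so do those with $i>N$.
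\end{enumerate}
Here (a) and (b) follow from generality and the finiteness of $\Xi$. For (c) we need groups of $g$ points which impose independent conditions on sections of the dualizing sheaf. These can be chosen successively, since each $z_i$ has a general zero on each component of $\cC_s$.

Let $S'$ be the variety of tuples $(s,p_1,\dots,p_{2N})$, where the $p_i$ are distinct smooth points of $\cC_s$ and $p_i$ is a simple zero of $z_i$. It is \'etale over $S$. For $a\in\CC^{2N}$, form an $X$-bundle over $\cC_s$ from the trivial bundles on the complement of the $p_i$ and on small discs around them, glued by
\begin{equation}\label{glue}
f=\exp(a_ie_i/z_i)\,f_i .
\end{equation}
Let $\cN\to S'\times\CC^{2N}$ be the moduli stack of marked stable sections of these bundles, in the class of the graphs of our maps. Its fiber over $a=0$ is $\cM_m(\nu)\times_SS'$. We work near the finitely many points chosen above. By (a), the maps to $\cY_m$ and $X^k$ extend to $\cN$, using the trivialization outside the $p_i$.

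The obstruction space of $\cN$ over $\fM\times\CC^{2N}$ at such a point is $H^1(f^*TX)$. Up to sign, the obstruction to moving $a$ to first order is the composite
$$\CC^{2N}\longrightarrow V_s\longrightarrow H^1(f^*TX),\qquad a\longmapsto\sum a_i\,[e_i/z_i].$$
By (c), it is surjective even if one coordinate of $a$ is required to vanish. Hence $\cN$ is smooth over $\fM\times\CC$, where $\CC$ records any one coordinate $a_i$. This has two consequences. First, the normal cone of $\{a=0\}$ in $\cN$ is the preimage of $\fC$ under $\CC^{2N}\to V$. Second, the locus $\cN^\circ$ where the domain is smooth and all $a_i\ne0$ is smooth and dense.

\emph{Step 2: moving the solutions.} The deformation to the normal cone is the closure of $\{a=\epsilon a',\ \epsilon\ne0\}$ in $\cN\times\CC^{2N}_{a'}\times\CC_\epsilon$. It is flat over $\CC_\epsilon$. All our conditions make sense on it, those from $\zeta$ being imposed on the image of $a'$ in $V$. Add $N$ general affine linear equations in $a'$. Then each point of $\Xi$, with its chosen $p_i$, lifts to one isolated solution in the fiber $\epsilon=0$, of the same multiplicity.

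By conservation of number, for small $\epsilon\ne0$ there are nearby isolated solutions in $\cN$ of total multiplicity $\nu!\,Q$. Fix $\epsilon$, and make a small general perturbation of all the hyperplanes and translates. By Kleiman's theorem the solutions become $\nu!\,Q$ distinct points of $\cN^\circ$. We may also assume that the conditions are general for the finitely many spaces $\overline{\cM^\circ_{m'}(\nu+\eta)}$ which occur below.

\emph{Step 3: passing to unobstructed maps.} At one of these solutions, the outer part $f$ of the section extends to a morphism $f:\cC_s\to X$. In each fundamental representation, the gluing maps and their inverses have poles of bounded order. So the class of $f$ differs from $\beta$ by an element $\eta$ of a fixed finite set.

If $\tilde f_i$ is a nonvanishing local lift of $f_i$ to $W$, then
$$\tilde f=z_i^l\exp(a_ie_i/z_i)\tilde f_i$$
is a local lift of $f$. It is nonzero at $p_i$, by (b) and because $a_i\ne0$. The same formula shows that $(z_i,a_i,\xi)\mapsto\exp(a_ie_i/z_i)\xi$ extends holomorphically near $(0,a_i,f_i(p_i))$.

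Its derivative in $\xi$ maps the vertical tangent bundle along the section into $f^*TX$, isomorphically away from the $p_i$. So the induced map on $H^1$ is onto. Its derivative in $a_i$ shows that $e_i/z_i$ is a regular local section of $f^*TX$. So the map on $H^1$ kills the classes $[e_i/z_i]$. These classes span its source, as they do at $a=0$. Therefore $H^1(f^*TX)=0$.

Conversely, a nearby map $f$ with nearby parameters $a$ comes from a nearby section precisely when
\begin{equation}\label{jet}
z_i^l\exp(-a_ie_i/z_i)\tilde f\equiv0\pmod{z_i^{2l}}\qquad(1\le i\le2N).
\end{equation}
Let $\cW\subset\cM^\circ_m(\nu+\eta)$ be cut out by the Schubert conditions and the $c$ hyperplanes of class $A$. If nonempty, it has dimension $j+b-N+c_1\cdot\eta$, which is independent of $\nu$. Summing over $\eta$, we have found $\nu!\,Q$ isolated solutions, in the spaces $(\cW\times_SS')\times\CC^{2N}$, of \eqref{jet} and the other $j+b+N$ hyperplane equations.

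\emph{Step 4: replacing jets by values.} Normalize $\tilde f$ by a general linear form on $W$, and write the hyperplane equations in general affine charts. Replace all these equations by $\dim\cW+2N$ general linear combinations of them. Our solutions remain isolated. Next replace the Taylor coefficients in \eqref{jet} by the divided differences at $z_i=0,\tau,\dots,(2l-1)\tau$. The number of equations equals the dimension, so for small $\tau\ne0$ each solution gives at least one isolated solution of the new system.

Mark these $4lN$ new points, and put $m'=m+4lN$. Let $\cW'$ be the preimage of $\cW$ in $\cM^\circ_{m'}(\nu+\eta)$, and put $b'=\dim\cW'$. We now have isolated solutions in $\cW'\times\CC^{2N}$ of the new system, together with the equations which prescribe $z_i$ at the new points.

All these equations are pulled back from rational functions on $\cY_{m'}\times\CC^{2N}$ which are regular at the solutions and have bounded degree. This is evident except for the equations from $\zeta$. For those, note that $\sum a_i'[e_i/z_i]\in V$ is a morphism on a fixed quasi-projective variety, once the $e_i$ and the coefficients of the $z_i$ are counted among the variables.

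Clear denominators. On a complete variety, the number of isolated common zeros of sections of a globally generated line bundle is at most the top self-intersection of the bundle \cite[Chapter 12]{Fu}. Applied to $\overline{\cW'}\times\PP^{2N}$, this bounds the number of solutions by
$$C\int_{\overline{\cW'}}\Lambda^{b'}=C\,\nu!\,P_{m',b',c}(\nu+\eta).$$
Summing over $\eta$ and dividing by $\nu!$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s4}

Let $\delta$ and $\delta'$ be the discriminants of the characteristic polynomials of $U$ and of $U|_{\Psi^\perp}$. The first is a power series in $e^{x_1},\dots,e^{x_L}$ which converges on $\cD$. It is nonzero, because the eigenvalues of $U$ are local coordinates at a semisimple point. Near a positive point, and also on $M$, Lemmas \ref{gap} and \ref{fold} show that
\begin{equation}\label{disc}
\delta/\delta'\ \text{ is a unit},\qquad Y\delta'=0 .
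\end{equation}

Let $\Omega^t_{g,m}(v_1,\dots,v_m)\in H^*(\oM_{g,m})$ be the GW-classes, summed over all degrees and over any number of extra insertions of $t$. By a \emph{correlation series} we mean a finite sum of integrals of these classes against fixed classes on $\oM_{g,m}$.

We recall the theorem of Givental and Teleman \cite{Gi,Te}, in the form given in \cite{PPZ}. It applies to formal power series \cite{CI}. Where $\delta\ne0$, let $\Psi^{(0)},\dots,\Psi^{(L)}$ be an orthonormal eigenbasis of $U$, and put $\psi_j=(\Psi^{(j)},1)$. Let $R(z)=1+R_1z+\cdots$ be the unique solution of $[R_{k+1},U]=(k+\mu)R_k$. Then $\Omega^t_{g,m}$ is a finite sum over stable graphs with vertices colored by $0,\dots,L$, with the following factors.
\begin{itemize}
\item A leg carries $R^{-1}(z)v_i$, where $z$ is its cotangent class.
\item An edge carries $\big(1-R^{-1}(z)R^{-1}(z')^*\big)/(z+z')$.
\item A vertex of genus $h$, valence $e$ and color $j$ has $k\ge0$ extra points, which are then forgotten. Each of them carries $z(1-R^{-1}(z)1)=z^2R_11+\cdots$. All inputs at the vertex are paired with $\Psi^{(j)}$, and the vertex has weight $\psi_j^{2-2h-e-k}/k!$.
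\end{itemize}
In the Schubert basis, the $R_k$ are polynomials in the entries of $U$ and in $\delta^{-1}$, and the vertex tensors are polynomials in the entries of the $C_v$; compare \cite[Section 1]{GTX}. Therefore, for each correlation series $I$ there is $K$ such that
\begin{equation}\label{poly}
\delta^KI\ \text{ is a polynomial in the entries of $U$ and of the $C_{\gamma_a}$.}
\end{equation}

\begin{lem}\label{remove}
\begin{enumerate}
\item[(1)] Let $Q$ be a formal power series in $e^{x_1},\dots,e^{x_L}$ with nonnegative coefficients. If $\delta^KQ$ converges on $\cD$ for some $K$, then so does $Q$.
\item[(2)] If a correlation series $I$ converges on $\cD$, then $w^KI$ extends holomorphically to $M$ for some $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\varphi$ is meromorphic on a flow box of $Y$ and that $\delta^K\varphi$ is holomorphic. By \eqref{disc}, the polar set of $\varphi$ is a union of components of $\{\delta'=0\}$, so it is invariant under $Y$. Thus, if $\varphi$ is holomorphic at one point of a trajectory, it is holomorphic at every point of that trajectory.

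(1) A formal power series which is a quotient of convergent ones is convergent. So the open domain of convergence $\cD'\subset\RR^L$ of $Q$ meets $\cD$. If it does not contain $\cD$, take $x\in\cD\cap\partial\cD'$. The backward trajectory of $Y$ from $x$ strictly decreases all coordinates, so it enters $\cD'$. Hence $Q$ continues holomorphically to $x$. By Pringsheim's theorem on the line $x+\RR(1,\dots,1)$, we get $x\in\cD'$. This is a contradiction.

(2) On $M$, the operator $C_v=\partial_v\Phi$ has at most a simple pole along $w=0$. By \eqref{poly}, $\delta^Kw^KI$ is holomorphic for large $K$. Now apply the observation above and Lemma \ref{fold}(3). We may shrink $M$ once and for all so that every component of $\{\delta'=0\}$ passes through $t^*$.
\end{proof}

\begin{lem}\label{conv}
For all $g\ge1$ and all $m,b,c,j$, the generating series of the numbers $|I_{m,b,c}|$, $P_{m,b,c}$ and $Q^j_{m,b,c}$ converge on $\cD$. For $x^*\in\partial\cD$, their values at $x^*-sH$ are bounded by a power of $1/s$ as $s\downarrow0$.
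\end{lem}

\begin{proof}
We use the same symbols for the numbers and for their generating series. The proof is by descending induction on $c$, for all $m,b,j$ at once. Everything vanishes if $c>\dim S$.

Assume the lemma for all exponents larger than $c$. By Lemma \ref{cone}, the difference $I_{m,b,c}-Q^N_{m,b,c}$ converges absolutely on $\cD$, with the stated bound. By our choice of $A$ and $\Lambda$, the series $I_{m,b,c}$ is a correlation series. So \eqref{poly} shows that $\delta^KQ^N_{m,b,c}$ converges on $\cD$.

By Lemma \ref{remove}(1), $Q^N_{m,b,c}$ converges on $\cD$, and therefore $I_{m,b,c}$ converges absolutely there. By Lemma \ref{remove}(2), the value of $I_{m,b,c}$ at $x^*-sH$ is bounded by a power of $1/s$. The same bound follows for $Q^N_{m,b,c}$, and then for the series of $|I_{m,b,c}|$ and $P_{m,b,c}$ by Lemma \ref{cone}. This holds for all $m$ and $b$. So Lemma \ref{hecke} gives the assertion for every $Q^j_{m,b,c}$.
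\end{proof}

On $\cY_0=S\times X$ we have $\Lambda-A=H$. So, apart from finitely many terms of degree zero,
\begin{equation}\label{FI}
I_{0,1,0}-I_{0,0,1}=\deg(S/\oM_{g,1})\cdot\partial_HF_g .
\end{equation}
This proves $\cD\subset\cD_g$. The opposite inclusion comes from the next lemma. The count of poles in its proof is the one made for $\CC P^2$ in \cite{GTX}.

\begin{lem}\label{pole}
For every $g\ge0$, the function $w^{5g+1}\partial_H^3F_g$ is holomorphic on $M$. Along $w=0$ it equals
$$\frac{\langle\tau_0^3\tau_2^{3g}\rangle_g}{8\,(3g)!}\,B^{g-1},\qquad\text{where }B=\frac{b}{8\Psi_H^3}.$$
\end{lem}

\begin{proof}
For $m\ge3$, the series $\partial_H^mF_g$ differs by a constant from the correlation series $\int\Omega^t_{g,m}(H,\dots,H)$. By Lemma \ref{remove}(2), its only pole on $M$ is along $w=0$. So it is enough to compute at a general point of this hypersurface. There $\delta\ne0$, by \eqref{disc} and the transversality of $Y$. Take $\Psi^{(0)}=\Psi$.

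The tangent vectors of $\Phi(M)$ commute with $U$. So at our point the tangent space is spanned by the $L+1$ eigenprojections of $U$. The map $dt$ sends them to the vectors $\psi_j\Psi^{(j)}$, and it has rank $L$. Hence $\psi_j\ne0$ for $j\ge1$. The only singular factors in the graph sum are therefore the powers of $\psi$.

At each vertex, $k\le3h-3+e$ for reasons of dimension. So a vertex of color $0$ gives a pole of order at most $5h-5+2e$, which is a positive number. For a graph with $\varepsilon$ edges these numbers add up to $5g-5+2m-\varepsilon$. Thus the order $5g-5+2m$ can only come from a single vertex of color $0$ with no edges and $k=3g-3+m$. With $\kappa=(R_11,\Psi)$ we obtain
\begin{equation}\label{lead}
\partial_H^mF_g=\frac{\langle\tau_0^m\tau_2^{k}\rangle_g}{k!}\,\frac{\Psi_H^m\,\kappa^{k}}{(bw)^{5g-5+2m}}+O(w^{6-5g-2m}).
\end{equation}
For $g=0$ and $m=3,4$, the leading terms are $\Psi_H^3/(bw)$ and $\Psi_H^4\kappa/(bw)^3$. Since $\partial_Hw=-1/(2w)$, comparing them gives $\kappa=b^2/(2\Psi_H)$ along $w=0$. Substituting this in \eqref{lead} with $m=3$ proves the lemma.
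\end{proof}

We have $B>0$ at $t^*$, and $\langle\tau_0^3\tau_2^{3g}\rangle_g>0$. So no point of $\partial\cD$ lies in $\cD_g$. Since $\cD_g$ is convex and contains $\cD$, it equals $\cD$. The boundary is analytic by Lemma \ref{fold}. This completes the proof of Theorem \ref{main1}.

\begin{proof}[Proof of Corollary \ref{cor1}]
Denote the left side by $e^{\phi(\nu)}$. The function $\phi$ is homogeneous and upper semicontinuous. Convergence on $\cD$ gives $\phi\le-h$.

Let $\nu$ be an outer normal at $x^*\in\partial\cD$. The boundary is smooth, so $\phi(\nu')+\nu'\cdot x^*<0$ for every $\nu'$ off the ray of $\nu$. Suppose that this also held for $\nu$. By compactness, $n_{g,\nu'}e^{\nu'\cdot x^*}$ would decay exponentially in $|\nu'|$, and $x^*$ would lie in $\cD_g$. Hence $\phi(\nu)=-h(\nu)$.

Every nonzero vector in the relative interior of the cone $\{h<\infty\}$ is such a normal. The equality extends to the rest of the cone, because $\phi$ is upper semicontinuous and $h$ is continuous on segments in the cone. Outside the cone both sides of the corollary are zero.
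\end{proof}

\begin{rem}
Lemma \ref{conv} also bounds actual numbers of curves. The unobstructed curves of genus $g$ meeting general Schubert varieties, counted with weight $1/\nu!$, have at most the exponential growth rate of the rational ones.
\end{rem}

\section{Proof of Theorem \ref{main2}}

Take $x^*=y+x_0H$. On the line $y+zH$ we have $w^2=\rho=x_0-z$. So part (1) is the restriction of Lemma \ref{pole} to this line. The neighborhood $M$, and with it $\theta_0$, does not depend on $g$.

Put $m_d=e^{dx_0}n_{g,d}$. For some $K$ we have $\sum|m_d|e^{-ds}=O(s^{-K})$ as $s\downarrow0$. This follows from Lemma \ref{conv} and \eqref{FI} if $g\ge1$, and from Lemma \ref{bound} if $g=0$. Taking $s=1/d$ gives $m_d=O(d^K)$.

Let $\alpha_k=(5g+1-k)/2$. For a large integer $J$ set
$$m'_d=\sum_{k<J}\frac{b_k^g}{\Gamma(\alpha_k)}\,d^{\alpha_k-4}\qquad(d\ge1),$$
and extend both sequences by zero for $d\le0$. For every real $\alpha$, the classical expansion of the polylogarithm shows that
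$$\frac1{\Gamma(\alpha)}\sum_{d\ge1}d^{\alpha-1}e^{-ds}-s^{-\alpha}$$
is holomorphic in $|s|<2\pi$. By part (1), the function $\sum d^3(m_d-m'_d)e^{-ds}$ is therefore the sum of a holomorphic function on $|s|<\theta_0$ and of $\sum_{k\ge J}b_k^gs^{-\alpha_k}$.

Since $m_d-m'_d$ has polynomial growth, the series
$$T(\theta)=\sum_d(m_d-m'_d)e^{id\theta}$$
is a distribution on the circle. Given any integer $p$, the preceding paragraph shows that $T$ is of class $C^p$ on $(-\theta_0,\theta_0)$ once $J$ is large enough. Its product with $\sum\chi_je^{-ij\theta}$ is then of class $C^p$ on the whole circle. Taking Fourier coefficients gives
$$\sum_j\chi_j\,m_{d+j}=\sum_j\chi_j\,m'_{d+j}+O(d^{-p}).$$
On the right, the terms with $|j|>d/2$ are negligible because $\chi_j$ decays rapidly. In the remaining terms we expand $(d+j)^{\alpha_k-4}$ by Taylor's formula. This gives an asymptotic series in the powers $d^{(5g-7-k)/2}$, $k\ge0$. As $\sum\chi_j=1$, its leading coefficient is $b_0^g/\Gamma(\alpha_0)$. Theorem \ref{main2} follows.

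Finally, $a_0^0=1/(8\sqrt\pi B)$, and so
$$a_0^g\,(a_0^0)^{g-1}=\frac{\langle\tau_0^3\tau_2^{3g}\rangle_g}{8^g\,\pi^{(g-1)/2}\,(3g)!\;\Gamma(\frac{5g+1}2)}.$$
Since $\langle\tau_0^3\tau_2^3\rangle_1=2$, the value for $g=1$ is $1/48$. This proves Corollary \ref{cor2}.

\end{document}
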